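# General Painlevé transcendents in the asymptotics of orthogonal polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which rank two isomonodromic systems arise as scaling limits of non-Hermitian orthogonal polynomials. They are exactly the systems with reducible monodromy group, and there is no condition on the Stokes matrices. In particular, every solution of the Painlevé equations I, II, III and IV occurs. For each admissible system we construct generalized Jacobi weights whose normalized Hankel determinants converge to its tau function. We obtain every Painlevé IV transcendent from the recurrence coefficients of a weight with three singular points, and every Painlevé I transcendent from a quintic one-matrix model. The proofs use Riemann–Hilbert analysis.

## 1 Introduction and statement of results

### 1.1 Semiclassical weights

Let $w$ be a weight for which $w'/w$ is rational, and consider the functional

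$$\mathcal L(f)=\sum_k\kappa_k\int_{\gamma_k}f(z)w(z)\,dz, \tag{1.1}$$

with contours $\gamma_k$ and complex constants $\kappa_k$. Put $D_N=\det(\mathcal L(z^{i+j}))_{i,j=0}^{N-1}$. The monic orthogonal polynomial $\pi_N$ exists and is unique if and only if $D_N\ne0$. When $D_ND_{N+1}\neq0$ we set

$$a_N=\frac{D_{N+1}D_{N-1}}{D_N^2},\qquad b_N=\frac{\mathcal L(z\pi_N^2)}{\mathcal L(\pi_N^2)}.$$

These are the coefficients in the recurrence $\pi_{N+1}=(z-b_N)\pi_N-a_N\pi_{N-1}$.

Let $Y$ solve the Riemann–Hilbert (RH) problem for $\pi_N$, which is recalled in Section 2. Then $F=Yw^{\sigma_3/2}$ has constant jumps, and $F'F^{-1}$ is a rational matrix [4, 17]. We call it an *OP system*. A rational matrix $A$ is an *OP limit* if some sequence of OP systems, after affine changes of variable and conjugations by constant matrices, converges to $A$ locally uniformly outside a finite set.

We mostly use *generalized Jacobi functionals*, for which $w(z)=\prod_k(z-z_k)^{\alpha_k}$. Here $\gamma_k$ is a positively oriented loop around $z_k$ from a base point $z_0$, and $w$ is continued along it from a fixed branch at $z_0$. If $\alpha_k\in\mathbb N_0$, then $\gamma_k$ is instead an arc from $z_0$ to $z_k$. The contours meet only at $z_0$, and the $\kappa_k$ are such that $\mathcal L$ does not depend on $z_0$.

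Painlevé transcendents enter the asymptotics of orthogonal polynomials at critical points, but the solutions found in double scaling limits have been special ones.

- For Painlevé I (PI) one obtains tronquée solutions, which have a vanishing Stokes multiplier [5, 6, 12, 13]. In the physics literature, the second parameter of the formal PI transseries is attributed to integrals with additional "anti-eigenvalues" [18].
- For Painlevé II the standard example is the Hastings–McLeod solution [7, 8].
- Painlevé IV (PIV) was first used as a local model by Dai and Kuijlaars [10], for the weight $z^{-n+\nu}e^{-Nz}(z-1)^{2b}$. Their Stokes multipliers are fixed by the parameters of the equation, and so are those in [3].

The work closest to ours is by Barhoumi and Yattselev [1, 2]. They showed that at a junction of several arcs the Stokes parameters of the local model depend on the weight. On a trefoil they obtain the Painlevé XXXIV problem, with the Painlevé variable equal to zero.

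This raises the question of which transcendents can occur at all. We answer it for all rank two systems in the standard form described next.

### 1.2 Painlevé equations and isomonodromic families

The PIV equation

$$u''=\frac{(u')^2}{2u}+\frac32u^3+4su^2+2(s^2+1-2\Theta_\infty)u-\frac{8\Theta^2}{u} \tag{1.2}$$

describes the isomonodromic deformations [10, 16] of $\partial_\lambda\Psi=A\Psi$, where

$$A=\lambda\sigma_3+\begin{pmatrix}s&y\\ \frac2y(K-\Theta-\Theta_\infty)&-s\end{pmatrix}+\frac1\lambda\begin{pmatrix}\Theta-K&-\frac{uy}2\\ \frac{2K(K-2\Theta)}{uy}&K-\Theta\end{pmatrix}, \tag{1.3}$$

$y'/y=-u-2s$ and $K=\frac14(-u'+u^2+2su+4\Theta)$. The PI equation $u''=6u^2+s$ corresponds in the same way to

$$A=\begin{pmatrix}-u'&2\lambda^2+2u\lambda+2u^2+s\\2(\lambda-u)&u'\end{pmatrix}. \tag{1.4}$$

In this case $\frac12\operatorname{tr}A^2=4\lambda^3+2s\lambda+2H$, where $H=\frac12(u')^2-2u^3-su$ and $H'=-u$.

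In general, let $A$ be a traceless rational $2\times2$ matrix. At each pole $p$ of $A\,d\lambda$ of order $r\ge2$ we assume that $\det A\,d\lambda^2$ has a pole of order $m+2$, with $m+2\in\{2r,2r-1\}$. Such a pole is called *irregular*, and it is *ramified* if $m$ is odd. Let $\theta$ be the singular part of $\int\sqrt{-\det A}\,d\lambda$ at $p$, without the logarithmic term. Then $x=\theta^{-2/m}$ is a local coordinate at $p$. At a simple pole we put $x=\lambda-p$.

Let $A(\lambda,s)$ be holomorphic for $s$ in a simply connected domain $\mathcal D$, with poles of fixed types. The family is *isomonodromic* if it has a solution $\Psi(\lambda,s)$ of determinant one with constant monodromy matrices, such that near every pole

$$\Psi(\lambda,s)=G(\lambda,s)\Psi_p(x). \tag{1.5}$$

Here $G$ is holomorphic at $p$, and $\Psi_p$ does not depend on $s$. This is the usual requirement that the Stokes and connection matrices be constant [16]. The definition covers the Lax pairs of all Painlevé equations [16, 22], and a single system may be viewed as a constant family.

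After a Möbius transformation we may assume that $\infty$ is not a simple pole. If $\infty$ is a ramified pole, we may also assume that the leading coefficient of $\theta$ there is independent of $s$. We define the tau function by

$$\frac{d}{ds}\log\tau=\sum_p\operatorname*{Res}_{p}\ \tfrac12\operatorname{tr}A^2\,v_p\,d\lambda,\qquad v_p=-\frac{\partial_sx}{\partial_\lambda x}. \tag{1.6}$$

For (1.4) this gives $\tau'/\tau=H$. In the absence of ramified poles, $\tau$ is the Jimbo–Miwa–Ueno tau function up to an elementary factor.

The *monodromy group* is the image of the fundamental group of the punctured sphere. Stokes matrices are not included in it. It is *reducible* if its elements have a common eigenvector.

### 1.3 Statement of results

**Theorem 1.1.** *Let $A(\lambda,s)$ be an isomonodromic family.*

*(a) $A(\cdot,s)$ is an OP limit if and only if its monodromy group is reducible.*

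*(b) Suppose that the group is reducible and that there is an irregular pole. Put $\varepsilon_n=n^{-1/m_*}\log n$, where $m_*$ is the largest value of $m$. For $s$ in a relatively compact simply connected subdomain of $\mathcal D$ and all large $n$, there are generalized Jacobi functionals and degrees $N=N(n)\to\infty$ with the following properties.*

1. *The points $z_k$ are the simple poles, the finite ramified poles, and the $m$ solutions of $\theta(\lambda,s)^2=n^2$ near each irregular pole. At these last points $\alpha_k=-n+O(\log n)$. All $\alpha_k$ and $\kappa_k$ are independent of $s$.*
2. *$D_N\ne0$, and up to a $\lambda$-independent conjugation the OP system is $A+O(\varepsilon_n)$, locally uniformly away from the poles of $A$.*
3. *With $x$ the local coordinate that belongs to $z_k$, and*
$$\Delta_n=\prod_{k<l}(z_k-z_l)^{\alpha_k\alpha_l/2}\prod_k\big(\partial_\lambda x(z_k)\big)^{-\alpha_k^2/4},$$
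*we have, uniformly in $s$,*
$$\frac d{ds}\log(\Delta_nD_N)=\frac d{ds}\log\tau+O(\varepsilon_n). \tag{1.7}$$

The Lax pairs of Painlevé I–IV have at most two poles, so their monodromy groups are cyclic and hence reducible. This gives the following.

**Corollary 1.2.** *For all values of the parameters, the system attached to any solution of Painlevé I, II, III (of type $D_6$, $D_7$ or $D_8$) or IV is an OP limit, and (1.7) holds for its tau function. For Painlevé V and VI, the system is an OP limit if and only if its monodromy matrices have a common eigenvector.*

For PIV there is a simpler weight, whose recurrence coefficients give $u$ itself. We call $u$ *non-degenerate* if the monodromy of (1.3) around $0$ has an eigensolution that does not decay along any of the four half-axes.

**Theorem 1.3.** *Let $\Theta,\Theta_\infty\in\mathbb C$, and let $u$ be a non-degenerate solution of (1.2). There are constants $\alpha\in\{2\Theta,-2\Theta\}$, $\nu_\pm$ and $\kappa_k$ such that the generalized Jacobi functional with weight*

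$$w(z)=(z-i)^{-n+\nu_+}(z+i)^{-n+\nu_-}\Big(z-\frac{s}{\sqrt n}\Big)^{\alpha} \tag{1.8}$$

*has $D_{2n}D_{2n+1}\ne0$ for large $n$, and*

$$a_{2n}=\frac{\Theta+\Theta_\infty-K(s)}{2n}+O(n^{-3/2}),\qquad b_{2n}=-\frac{u(s)}{2\sqrt n}+O(n^{-1}), \tag{1.9}$$

*uniformly for $s$ in compact sets free of poles of $u$.*

*For every other solution the same holds with $\kappa_k$ and $\nu_\pm=O(\log n)$ depending on $n$ but not on $s$, and with an extra factor $\log n$ in the error terms.*

For PI a polynomial potential suffices.

**Theorem 1.4.** *Let $u$ be any solution of PI. There are nonzero constants $\kappa_0,\dots,\kappa_4$ with sum zero, and constants $q_1,q_2$, with the following property. Let $\gamma_j$ be the ray $\arg z=(2j+1)\pi/5$, oriented outward, and let*

$$w(z)=\exp\Big(\tfrac45Nz^5+2sN^{1/5}z^3+q_2z^2+q_1z\Big). \tag{1.10}$$

*As $N\to\infty$ through multiples of $5$, we have $D_N\neq0$ and*

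$$\frac{d}{ds}\log D_N=H(s)-q_2N^{1/5}+O(N^{-1/5}),\qquad -\frac{d^2}{ds^2}\log D_N=u(s)+O(N^{-1/5}), \tag{1.11}$$

*uniformly for $s$ in compact sets free of poles of $u$.*

Thus the full two-parameter family of PI solutions comes from a convergent one-matrix integral. The weights in this paper are complex, and we do not address which solutions come from positive weights.

The proof of Theorem 1.1 replaces each irregular pole by simple poles. Such unfoldings were studied by Ramis [21] and Glutsyuk [15], and they are related to Nevanlinna's approximation of logarithmic branch points by algebraic ones [20]. The description of Stokes data by decaying solutions also goes back to [20]; see [19] for PI. Our main observation is that each new pole carries one free exponent, and that this is exactly enough to make its monodromy triangular.

**Outline of the rest of the paper.** In Section 2 we recall the RH problem and identify reducible Fuchsian systems with OP systems. Theorem 1.1 is proved in Section 3, and Theorem 1.3 in Section 4. Section 5 contains the proof of Theorem 1.4 and is independent of Sections 3 and 4.

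## 2 The RH problem for orthogonal polynomials

The RH problem of Fokas, Its and Kitaev [13] asks for a matrix $Y$ such that:

- (a) $Y$ is analytic off $\bigcup\gamma_k$;
- (b) $Y_+=Y_-\begin{pmatrix}1&\kappa_kw\\0&1\end{pmatrix}$ on $\gamma_k$;
- (c) $Y(z)=(I+Y_1z^{-1}+Y_2z^{-2}+\cdots)z^{N\sigma_3}$ as $z\to\infty$;
- (d) $Y$ is locally bounded, except that its second column may be logarithmic at the endpoint $z_k$ of an arc.

It is solvable if and only if $D_N\neq0$, and then [11, 12]

$$\frac{D_{N+1}}{D_N}=-2\pi i(Y_1)_{12},\qquad a_N=(Y_1)_{12}(Y_1)_{21},\qquad b_N=\frac{(Y_2)_{12}}{(Y_1)_{12}}-(Y_1)_{22}. \tag{2.1}$$

Put $\mathcal B=Y^{-1}Y'$. The polynomial $\mathcal K=\mathcal B_{21}/(2\pi i)$ is the Christoffel–Darboux kernel on the diagonal. Hence $\mathcal L(\mathcal K)=N$, and $\delta\log D_N=(\delta\mathcal L)(\mathcal K)$ for any variation of $\mathcal L$.

The entry $\mathcal B_{11}$ vanishes at infinity and has the additive jump $-\kappa_kw\mathcal B_{21}$ on $\gamma_k$. So, with $Q$ equal to half the trace of the square of the OP system,

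$$\mathcal B_{11}(z)=\mathcal L\Big(\frac{\mathcal K(\cdot)}{z-\cdot}\Big),\qquad Q=\tfrac12\operatorname{tr}\mathcal B^2+\frac{w'}{w}\mathcal B_{11}+\Big(\frac{w'}{2w}\Big)^2. \tag{2.2}$$

The next two lemmas are forms of known facts [4, 17]. We include proofs because we need them for all exponents.

**Lemma 2.1.** *Let $A$ be traceless and rational, with finite poles $z_k$ that are all simple. Suppose that a solution $\psi$ is an eigenvector of every monodromy matrix. Suppose also that, for a second solution $\varphi_\infty$ and some $\rho$, the matrix $(\psi,\varphi_\infty)\lambda^{-\rho\sigma_3}$ is holomorphic at $\infty$ with determinant one.*

*Define $\alpha_k$ by requiring that $(\lambda-z_k)^{-\alpha_k/2}\psi$ be holomorphic and nonzero at $z_k$. Then $N=\rho-\frac12\sum\alpha_k$ lies in $\mathbb N_0$. Up to a constant conjugation, $A$ is the OP system of degree $N$ of a generalized Jacobi functional with weight $w=\prod(\lambda-z_k)^{\alpha_k}$.*

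*Proof.* The vector $\mathbf f=\psi w^{-1/2}$ is entire, has no zeros, and grows like $\lambda^N$. Hence $N\in\mathbb N_0$. Consider the vectors $\mathbf g=\varphi w^{1/2}$, where $\varphi$ is a solution with $\det(\psi,\varphi)=1$. Locally, any two of them differ by a constant multiple of $w\mathbf f$.

Near $z_k$, complete $\mathbf f$ to a holomorphic matrix $G$ of determinant one, and write $\mathbf g=G\,(g,1)^T$. The differential equation becomes $(g/w)'=b/w$, where $b$ has at most a simple pole at $z_k$. If $\alpha_k\notin\mathbb N_0$, termwise integration gives a unique solution $\mathbf g_k=\varphi_kw^{1/2}$ that is holomorphic at $z_k$. If $\alpha_k\in\mathbb N_0$, every $\mathbf g$ is a holomorphic vector plus a multiple of $w\mathbf f\log(\lambda-z_k)$.

Take $(\mathbf f,\mathbf g_k)$ inside the loop $\gamma_k$, and $(\mathbf f,\varphi_\infty w^{1/2})$ outside all the contours. After multiplication on the left by a constant matrix, this satisfies (a)–(d). On a loop, $\kappa_k$ is given by $\varphi_k-\varphi_\infty=\kappa_k\psi$. On an arc it is given by the monodromy around $z_k$. Boundedness at $z_0$ means that the contributions of the contours at $z_0$ cancel, so $\mathcal L$ is independent of $z_0$. ∎

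**Lemma 2.2.** *For a generalized Jacobi functional with $D_N\ne0$,*

$$\partial_{z_k}\log\Big(D_N\prod_{j<l}(z_j-z_l)^{\alpha_j\alpha_l/2}\Big)=\operatorname*{Res}_{z_k}Q.$$

*Proof.* Let $\alpha_k\neq0$. Differentiating $w$ and using (2.2) gives $\partial_{z_k}\log D_N=\alpha_k\mathcal B_{11}(z_k)$. At $z_k$ the matrix $\mathcal B$ is holomorphic if $\gamma_k$ is a loop. If $\gamma_k$ is an arc, then $\mathcal B$ is at most logarithmic and $\mathcal B_{11}$ is Hölder continuous. The formula for $Q$ in (2.2) now gives the claim.

Let $\alpha_k=0$. Then $\partial_{z_k}\log D_N=\kappa_kw(z_k)\mathcal K(z_k)$. Near $z_k$ we have

$$Yw^{\sigma_3/2}=G\begin{pmatrix}1&c\log(z-z_k)\\0&1\end{pmatrix},\qquad c=\frac{\kappa_k}{2\pi i},$$

with $G$ holomorphic. The residue of $Q$ is therefore $c\,(G^{-1}G')_{21}(z_k)=c\,w(z_k)\mathcal B_{21}(z_k)$, which is the same number. ∎

## 3 Proof of Theorem 1.1

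### 3.1 Introduction

We first prove that reducibility is necessary. An OP system has the solution $w^{1/2}Ye_1$, where $e_1=(1,0)^T$. The ratio of its entries is rational, so it is an eigenvector of every monodromy matrix.

Suppose that OP systems converge to $A$ outside a finite set. Fix a base point and finitely many loops that generate the fundamental group of the complement of this set. The monodromy matrices along these loops converge. Along a subsequence the invariant lines converge too, and their limit is invariant for $A$.

Conversely, suppose the group is reducible. If there is no irregular pole, Lemma 2.1 applies with $\rho=0$. It remains to prove (b). We normalize $\Psi$ so that all its monodromy matrices are upper triangular, and we construct a Fuchsian approximation $F_n$ with the same property. All estimates below are uniform in $s$.

### 3.2 Stokes data

Fix an irregular pole $p$. Put $\mu=\theta^{1/m}$, so that $x=\mu^{-2}$, and let $U_p$ be a small disk $|x|<\delta$. We work on the universal cover of $U_p\setminus\{p\}$, where $\Psi(e^{\pi i}\mu)=\Psi(\mu)M$ with $M$ upper triangular.

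Let $\Gamma_j$, $j\in\mathbb Z$, be the ray $\arg\mu=\pi j/m$, oriented toward $p$. On it $\theta=(-1)^j|\theta|$. Let $\Omega_j$ be the sector between $\Gamma_j$ and $\Gamma_{j+1}$. Define

$$E=Z(\mu)\mu^{2\beta\sigma_3}e^{\theta\sigma_3},\qquad Z=\begin{cases}I,&m\text{ even},\\[2pt] \mu^{\sigma_3/2}\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix},&m\text{ odd},\end{cases}$$

where $\beta$ is the exponent of formal monodromy, and $\beta=0$ for odd $m$. Then $E(e^{\pi i}\mu)=E(\mu)J$, with $J=e^{2\pi i\beta\sigma_3}$ for even $m$ and $J=-i\sigma_1$ for odd $m$.

We use the classical description of solutions at an irregular point [14, 22, 23]. There are vectors $c_j$, with $\Psi c_j$ decaying along $\Gamma_j$, such that the matrices

$$C_j=(c_{j+1},c_j)\quad(j\text{ even}),\qquad C_j=(c_j,c_{j+1})\quad(j\text{ odd})$$

satisfy

$$\det C_j=1,\qquad C_{j+m}=M^{-1}C_jJ, \tag{3.1}$$

and such that

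$$X=\Psi C_jE^{-1}\quad\text{in }\Omega_j \tag{3.2}$$

is bounded. By (3.1), $X$ is single-valued off the rays. The Stokes matrix $S_j=C_{j-1}^{-1}C_j$ is unipotent, lower triangular for even $j$ and upper triangular for odd $j$. By (1.5), none of the constants depends on $s$.

Our construction requires that no $c_j$ be a multiple of $e_1$. If this holds, we set $c_j'=c_j$ and $\beta'=\beta$. Otherwise we perturb the data as follows. In both cases $t_j$ denotes the second entry of $c_j'$, and $C_j',S_j',J'$ are built from the primed data.

**Lemma 3.1.** *There are $c_j'$ and $\beta'$, independent of $s$, that satisfy (3.1), with $\beta'=0$ for odd $m$. For $j$ in any bounded range they satisfy*

$$c_j'-c_j=O(1/n),\qquad \beta'-\beta=O(1/n),\qquad 1/t_j=O(n).$$

*Proof.* For $0\le j<m$, choose a line $\ell_j$ within distance $O(1/n)$ of $\mathbb Cc_j$ and at distance at least $1/n$ from $\mathbb Ce_1$. Put $\ell_{j+m}=M^{-1}\ell_j$, and recall that $M$ preserves $\mathbb Ce_1$. Choose $c'_0\in\ell_0$ close to $c_0$, and determine the other $c_j'\in\ell_j$ by $\det C_j'=1$.

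Then $C'_{j+m}=M^{-1}C_j'Jd^{\sigma_3}$ with $d=1+O(1/n)$. The number $d$ is independent of $j$, since consecutive matrices share a column. For even $m$, absorb $d$ into $\beta'$. For odd $m$, replace every $C_j'$ by $C_j'd^{-\sigma_3/2}$. This removes $d$ because $J$ is off-diagonal. ∎

### 3.3 The modified phase function

By (3.1), the ratio $t_{j+m}/t_j$ depends only on the parity of $j$. So we can choose $\nu_j=\nu_{j+m}=O(\log n)$ with

$$e^{2\pi i\nu_j}=\frac{t_{j-1}}{t_{j+1}}, \tag{3.3}$$

and we put $\alpha_j=-n+\nu_j$.

For even $m$, (3.1) gives $t_{m-1}=e^{2\pi i\beta'}t_{-1}/M_{22}$ and $t_m=e^{-2\pi i\beta'}t_0/M_{22}$. The alternating product of the equations (3.3) telescopes, and shows that $2\beta'+\sum_{j=0}^{m-1}(-1)^j\nu_j$ is an integer. We shift $\nu_0$ by an integer so that

$$2\beta'+\sum_{j=0}^{m-1}(-1)^j\nu_j=0\qquad(m\text{ even}). \tag{3.4}$$

Let $\mu_j=n^{1/m}e^{\pi ij/m}$, and let $z_j$ be the corresponding point in the $\lambda$-plane. It divides $\Gamma_j$ into a part $\Gamma_j^0$, where $|\mu|<|\mu_j|$, and a part $\Gamma_j^\infty$. With principal logarithms, define

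$$\theta_n=\frac12\sum_{j=0}^{2m-1}(-1)^j\alpha_j\log\Big(1-\frac\mu{\mu_j}\Big),\qquad E_n=Z\mu^{2\beta'\sigma_3}e^{\theta_n\sigma_3}. \tag{3.5}$$

Then $E_n(e^{\pi i}\mu)=E_n(\mu)J'$. On $\Gamma_j^\infty$ we have $E_{n,+}=E_{n,-}\Lambda_j$, where $\Lambda_j=e^{-(-1)^j\pi i\alpha_j\sigma_3}$.

**Lemma 3.2.** *The matrix $T_j=C'_{j-1}\Lambda_j(C_j')^{-1}$ satisfies $T_jc_j'=e^{\pi i\alpha_j}c_j'$ and $T_je_1=e^{-\pi i\alpha_j}e_1$.*

*Proof.* For either parity of $j$, the definition gives $T_jc'_j=e^{\pi i\alpha_j}c_j'$ and $T_jc'_{j+1}=e^{-\pi i\alpha_j}c'_{j-1}$. The vector $e_1$ is a multiple of $t_jc'_{j+1}-t_{j+1}c_j'$. The image of this vector has second entry

$$t_j\big(e^{-\pi i\alpha_j}t_{j-1}-e^{\pi i\alpha_j}t_{j+1}\big),$$

which vanishes by (3.3). So $e_1$ is an eigenvector, and $\det T_j=1$ gives its eigenvalue. ∎

**Lemma 3.3.** *For large $n$, we have $\theta_n-\theta=O(\varepsilon_n|\theta|^3)$ on $\overline U_p\cap\{|\mu|\le\frac12n^{1/m}\}$, and $(-1)^j\operatorname{Re}\theta_n\ge\frac12|\theta|$ on $\Gamma_j^0$.*

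*Proof.* The terms $-n$ in the $\alpha_j$ contribute exactly $n\operatorname{artanh}(\theta/n)$ to $\theta_n$. Put $r=|\mu|n^{-1/m}$. The $\nu_j$ contribute $O(r\log n)$ when $r\le\frac12$, and $O((r+\operatorname{artanh}r^m)\log n)$ on $\Gamma_j^0$. Both claims follow, since $r\log n=O(\varepsilon_n|\theta|)$ and $n\operatorname{artanh}r^m\ge nr^m=|\theta|$. ∎

### 3.4 Parametrix and final transformation

We carry out this construction at every irregular pole, and define

$$P=\Psi\ \text{ outside the disks }U_p,\qquad P=XE_n(C_j')^{-1}\ \text{ in }\Omega_j.$$

By (3.1), $P$ has the same monodromy $M$ in $U_p$ as $\Psi$. We look for $F_n=RP$ that has no jump on $\partial U_p$ and $\Gamma_j^0$, and satisfies $F_{n,+}=F_{n,-}T_j$ on $\Gamma_j^\infty$. Since $X_+=X_-ES_jE^{-1}$ on $\Gamma_j$, this leads to the following RH problem.

- (a) $R$ is analytic and bounded off the circles $\partial U_p$ and the rays $\Gamma_j$.
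- (b) $R_+=R_-J_R$, where the $+$ side of $\partial U_p$ is the exterior of $U_p$, and
$$J_R=\begin{cases}XE_n(C_j')^{-1}C_jE^{-1}X^{-1}&\text{on }\partial U_p\cap\overline\Omega_j,\\ X_-(E_nS_j'E_n^{-1})(ES_jE^{-1})^{-1}X_-^{-1}&\text{on }\Gamma_j^0,\\ X_-(ES_jE^{-1})^{-1}X_-^{-1}&\text{on }\Gamma_j^\infty.\end{cases}$$
- (c) $R(\infty)=I$.

On the circles, $J_R=I+O(\varepsilon_n)$ by Lemmas 3.1 and 3.3.

On $\Gamma_j$, the matrices $ES_jE^{-1}-I$ and $E_nS_j'E_n^{-1}-I$ are of the form $e^{-2(-1)^j\theta}$ and $e^{-2(-1)^j\theta_n}$, respectively, times matrices of polynomial growth in $\mu$. For $|\mu|\le\frac12n^{1/m}$, the two lemmas bound their difference by $O(\varepsilon_n|\mu|^Ce^{-|\theta|})$. Further out we have $|\theta|\ge2^{-m}n$, and each term that occurs in $J_R$ is $O(|\mu|^Ce^{-|\theta|})$. Therefore

$$J_R=I+O(\varepsilon_ne^{-|\theta|/2})\quad\text{on }\Gamma_j. \tag{3.6}$$

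The jump is Hölder continuous at $z_j$, because $e^{-2(-1)^j\theta_n}$ vanishes there like $(\mu-\mu_j)^{-\alpha_j}$. It is consistent at the points where the rays meet the circles, because it comes from the piecewise analytic function $P$.

The small-norm theory [11, 14] now gives a bounded solution with $\det R=1$ for large $n$, and $R=I+O(\varepsilon_n)$ locally uniformly outside the closed disks. Decreasing $\delta$ does not change $F_n$. Hence

$$A_n:=F_n'F_n^{-1}=A+O(\varepsilon_n) \tag{3.7}$$

locally uniformly away from the poles of $A$.

### 3.5 The singularities of $F_n$

The monodromy group of $F_n$ is generated by that of $\Psi$ and the matrices $T_j$. By Lemma 3.2 it is upper triangular, so $\psi=F_ne_1$ is a common eigenvector. In $\Omega_j$ we have $F_n=WE_n(C_j')^{-1}$, where $W=RX$ is bounded and has no jump on $\Gamma_j^\infty$.

*The points $z_j$.* By (3.5),

$$\psi=O(|\lambda-z_j|^{\operatorname{Re}\alpha_j/2}),\qquad F_nc_j'=O(|\lambda-z_j|^{-\operatorname{Re}\alpha_j/2}).$$

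A positive circuit around $z_j$ multiplies $F_n$ on the right by $T_j^{-1}$. By Lemma 3.2, the matrix $F_n\,(e_1,c_j')\,(\lambda-z_j)^{-\alpha_j\sigma_3/2}$ is single-valued. It is also bounded, hence holomorphic, and its determinant is $t_j\neq0$. Thus $A_n$ has a simple pole at $z_j$, and the exponent in Lemma 2.1 is $\alpha_j$.

*An irregular pole $p$.* Here $W$ is holomorphic, since it is bounded and has no jumps near $p$.

If $m$ is even, (3.4) shows that in each sector $E_n$ is a constant diagonal matrix times a function that is holomorphic and invertible at $p$. So $p$ is a regular point of $A_n\,d\lambda$.

If $m$ is odd, then in each sector $\theta_n$ is a constant plus an odd holomorphic function $\chi$ of $1/\mu$. The matrix

$$Ze^{\chi\sigma_3}Z^{-1}=\cosh\chi\;I+\sinh\chi\begin{pmatrix}0&\mu\\\mu^{-1}&0\end{pmatrix}$$

is holomorphic in $x$. Hence $F_n=Gx^{-\sigma_3/4}C$, with $G$ holomorphic and $C$ constant. So $p$ is a simple pole with exponents $\pm\frac14$.

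*A simple pole of $A$.* Here $F_n=R\Psi$ with $R$ holomorphic, so the local structure is unchanged.

### 3.6 Proof of part (b)

Lemma 2.1 applies to $A_n$, with $\rho=\pm\frac14$ if $\infty$ is a ramified pole and $\rho=0$ otherwise. It gives $D_N\ne0$ for $N=\frac n2\sum_pm+O(\log n)$, the sum being over the irregular poles. Together with (3.7), this proves property 2.

The monodromy matrices of $F_n$ are independent of $s$. The solutions $\varphi_k$ in Lemma 2.1 are also fixed combinations of the columns of $F_n$:

- at $z_j$ the solution is $F_nc_j'/t_j$;
- at a ramified pole it is the second eigenvector of the local monodromy;
- at a simple pole it is fixed by (1.5).

If $\infty$ is regular for $A_n$, we take $\varphi_\infty=F_ne_2$. Hence the $\kappa_k$ are constant when the contours move continuously with $s$. This proves property 1.

For property 3, put $Q_n=\frac12\operatorname{tr}A_n^2$, and let $U_p$ denote a small disk around $p$ also when $p$ is a simple pole. By (3.7),

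$$\sum_p\frac1{2\pi i}\oint_{\partial U_p}Q_nv_p\,d\lambda=\frac{d}{ds}\log\tau+O(\varepsilon_n), \tag{3.8}$$

where $\partial U_p$ is now positively oriented around $p$.

We evaluate the left side by residues. If $p=\infty$, there is no residue at infinity. Indeed, $Q_n=O(\lambda^{-4})$ and $v_p=O(\lambda)$ in the unramified case, while $Q_n=O(\lambda^{-2})$ and $v_p=O(1)$ in the ramified case.

At $z_k$, the function $Q_n$ has the leading term $\frac14\alpha_k^2(\lambda-z_k)^{-2}$. Since $x(z_k(s),s)$ is constant,

$$v_p(z_k)=\frac{dz_k}{ds},\qquad \partial_\lambda v_p(z_k)=-\frac d{ds}\log\partial_\lambda x(z_k).$$

So the left side of (3.8) equals

$$\sum_k\Big(\frac{dz_k}{ds}\operatorname*{Res}_{z_k}Q_n-\frac{\alpha_k^2}4\frac d{ds}\log\partial_\lambda x(z_k)\Big).$$

By Lemma 2.2 this is $\frac d{ds}\log(\Delta_nD_N)$. The proof of Theorem 1.1 is complete. ∎

## 4 Proof of Theorem 1.3

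We repeat the construction for (1.3), but we cut only two of the four rays. In this section $\varepsilon_n=n^{-1/2}$ in the non-degenerate case, and $\varepsilon_n=n^{-1/2}\log n$ otherwise.

### 4.1 The modified phase function

Away from the poles of $u$, the matrix (1.3) is holomorphic and $y\ne0$. It has the formal solution

$$\widehat G\,e^{(\lambda^2/2+s\lambda)\sigma_3}\lambda^{-\Theta_\infty\sigma_3},\qquad \widehat G=I+G_1\lambda^{-1}+G_2\lambda^{-2}+\cdots.$$

Substitution into the equation gives

$$(G_1)_{12}=-\frac y2,\qquad (G_1)_{21}=\frac{K-\Theta-\Theta_\infty}y,\qquad \frac{(G_2)_{12}}{(G_1)_{12}}-(G_1)_{22}=-s-\frac u2. \tag{4.1}$$

Put $\xi=\lambda+s$, $\theta=\xi^2/2$, $\beta=-\Theta_\infty$ and $E=\xi^{\beta\sigma_3}e^{\theta\sigma_3}$. The rays $\Gamma_j$ are $\arg\xi=\pi j/2$. The matrix $X$ in (3.2) is asymptotic to $\widehat G$ times a diagonal series.

Normalize $\Psi$ so that its first column is an eigensolution of the monodromy $M$ around $0$. This column behaves like $\lambda^{\alpha/2}$ with $\alpha=\pm2\Theta$, so $M_{22}=e^{-\pi i\alpha}$. If $u$ is non-degenerate, we choose the eigensolution so that no $c_j$ is a multiple of $e_1$. Otherwise we use Lemma 3.1.

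Take $\nu_+=\nu_1$ and $\nu_-=\nu_3$ as in (3.3). Then

$$e^{2\pi i(\nu_++\nu_-)}=t_0/t_4=e^{2\pi i\beta'-\pi i\alpha},$$

so we may arrange that

$$\nu_++\nu_-+\alpha/2=\beta'. \tag{4.2}$$

With $\alpha_\pm=-n+\nu_\pm$, define

$$\theta_n=-\frac{\alpha_+}2\log\Big(1-\frac{\xi}{i\sqrt n}\Big)-\frac{\alpha_-}2\log\Big(1+\frac{\xi}{i\sqrt n}\Big),\qquad E_n=\xi^{\beta'\sigma_3}e^{\theta_n\sigma_3}.$$

The main term of $\theta_n$ is $\frac n2\log(1+\xi^2/n)$. We define $P$, $R$ and $F_n$ as in Section 3.4, with $\Gamma_j^0=\Gamma_j$ for even $j$.

On the circle and on the imaginary rays, the estimates of Section 3 go through with $-\frac n2\log(1-|\xi|^2/n)$ in place of $n\operatorname{artanh}r^m$. On the real rays the $\nu_\pm$ contribute $O(|\nu_\pm|\log(1+|\xi|/\sqrt n))$ to $\theta_n$. For large $n$ this gives

$$\theta_n-\theta=O(\varepsilon_n\xi^4),\qquad \operatorname{Re}\theta_n\ge\tfrac n4\log(1+\xi^2/n).$$

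Thus $J_R=I+O(\varepsilon_n|\xi|^{-10})$ on the whole contour. So $R$ exists for large $n$, and as $\lambda\to\infty$ between the rays,

$$R=I+R_1\lambda^{-1}+R_2\lambda^{-2}+O(\lambda^{-3}),\qquad R_1,R_2=O(\varepsilon_n). \tag{4.3}$$

### 4.2 The recurrence coefficients

As in Section 3.5, $\psi=F_ne_1$ is a common eigenvector of the monodromy. The finite poles of $A_n$ are simple. They lie at $\xi=\pm i\sqrt n$ and $\lambda=0$, with exponents $\alpha_\pm$ and $\alpha$.

At infinity, $E_n$ behaves like $\lambda^{\rho\sigma_3}$ with $\rho=\beta'-\frac12(\alpha_++\alpha_-)$. The only jumps of $W=RX$ near infinity are the lower triangular ones on the real rays. Hence the second column of $W$ is holomorphic at infinity. Put $\varphi_\infty=F_nc_0'/t_0$. In $\Omega_0$ we have

$$(\psi,\varphi_\infty)=WE_n\begin{pmatrix}t_0&0\\-t_1&1/t_0\end{pmatrix}. \tag{4.4}$$

So $\lambda^\rho\varphi_\infty$ is holomorphic at infinity. The vector $\lambda^{-\rho}\psi$ is bounded in every sector. It is single-valued because $\psi$ is an eigenvector and $\det(\psi,\varphi_\infty)=1$. Lemma 2.1 therefore applies, and (4.2) gives $N=2n$.

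The entry $-t_1$ in (4.4) contributes only a relative term $O(\lambda^{-2\operatorname{Re}\rho})$. To order $\lambda^{-2}$, the matrix $Y\lambda^{-N\sigma_3}$ is therefore $R\widehat G$, multiplied by a constant diagonal matrix on the left and a diagonal series on the right. These diagonal factors do not affect the expressions for $a_N$ and $b_N$ in (2.1).

By (4.1) and (4.3), $(Y_1)_{12}\ne0$ for large $n$, so $D_{N+1}\neq0$. In the variable $\lambda$ we obtain

$$a_N=\tfrac12(\Theta+\Theta_\infty-K)+O(\varepsilon_n),\qquad b_N=-s-\tfrac12u+O(\varepsilon_n).$$

The substitution $z=(\lambda+s)/\sqrt n$ turns the weight into a multiple of (1.8), and these formulas into (1.9).

The $\kappa_k$ are independent of $s$, as in Section 3.6. In the non-degenerate case the $\nu_\pm$ and $c_j'$ are independent of $n$, and $T_1,T_3$ depend on $n$ only through the sign $(-1)^n$. Hence, for fixed contours in the $z$-plane, the $\kappa_k$ are independent of $n$ as well. ∎

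## 5 Proof of Theorem 1.4

### 5.1 Choice of the coefficients

The system (1.4) has trivial monodromy and $\theta=\frac45\lambda^{5/2}+s\lambda^{1/2}$. For $j\in\mathbb Z/5\mathbb Z$, there is a one-dimensional space of solutions that decay in the sector $\mathcal S_j=\{|\arg\lambda-2\pi j/5|<\pi/5\}$. Consecutive spaces are distinct [14, 19].

Choose a solution $\psi$ of the Lax pair that lies in none of these spaces. Let $\varphi_j$ be the solution that decays in $\mathcal S_j$ and has $\det(\psi,\varphi_j)=1$. Define $\kappa_j$ by

$$\varphi_{j+1}-\varphi_j=\kappa_j\psi.$$

The $\kappa_j$ are nonzero and independent of $s$, and their sum is zero. The function $\Phi$ that equals $(\psi,\varphi_j)$ in $\mathcal S_j$ has the jump $\begin{pmatrix}1&\kappa_j\\0&1\end{pmatrix}$ on $\gamma_j$. So does $F=Yw^{\sigma_3/2}$.

### 5.2 Opening of the lenses

Let $\omega_j=e^{(2j+1)\pi i/5}$. We call the segment $[0,\omega_j]$ a *leg*, and the rest of $\gamma_j$ a *tail*. Open a thin lens around each leg, and put

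$$F^\sharp=F\begin{pmatrix}1&0\\\mp1/\kappa_j&1\end{pmatrix}$$

in the part of the lens on the $\pm$ side, and $F^\sharp=F$ elsewhere. The jumps of $F^\sharp$ on the leg, the lens boundaries and the tail are, respectively,

$$\begin{pmatrix}0&\kappa_j\\-1/\kappa_j&0\end{pmatrix},\qquad\begin{pmatrix}1&0\\1/\kappa_j&1\end{pmatrix},\qquad\begin{pmatrix}1&\kappa_j\\0&1\end{pmatrix}. \tag{5.1}$$

Define $\Phi^\sharp$ in the same way, using narrow infinite sectors around the $\gamma_j$. In $\mathcal S_j$ its first column is $-\varphi_{j-1}/\kappa_{j-1}$, $\psi$ or $\varphi_{j+1}/\kappa_j$, according to the region. The asymptotics of each $\varphi_j$ are valid in $\mathcal S_j$ and its two neighbours. Hence

$$\Phi^\sharp(\lambda,s)=\lambda^{\sigma_3/4}\big(V_j+O(\lambda^{-1/2})\big)e^{(-1)^j\theta\sigma_3}\quad\text{in }\mathcal S_j, \tag{5.2}$$

with constant matrices $V_j$ of determinant one. This holds uniformly for $s$ in compact sets free of poles. It follows that $\lambda^{\sigma_3/4}V_j$ has the first jump in (5.1) on $\gamma_j$.

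### 5.3 The global parametrix

Let $\eta(z)=\sqrt{z(1+z^5)}$, with cuts on the legs and $\eta\sim z^3$ at infinity. In $\mathcal S_j$ put

$$h_0(z)=\int_0^z2t\,\eta(t)\,dt=\frac25\int_0^{z^5}\Big(1+\frac1t\Big)^{1/2}dt.$$

The second expression gives the following properties.

- On the legs, $h_{0,+}+h_{0,-}=0$. On the tails, $h_{0,+}-h_{0,-}=-2\pi i/5$.
- $\operatorname{Re}h_0>0$ on both sides of the open legs, and $\operatorname{Re}h_0<0$ on the tails.
- In each sector, $h_0=\frac25z^5+\log z+\text{const}+O(z^{-5})$ as $z\to\infty$.

Since $N$ is a multiple of $5$, the function $e^{Nh_0}$ has no jump on the tails. Next define

$$h_1(z)=\frac{\eta(z)}{2\pi i}\sum_{j=0}^4\log\frac{(-1)^j}{\kappa_j}\int_0^{\omega_j}\frac{dt}{\eta_+(t)(t-z)}.$$

This function is locally bounded, and $e^{h_{1,+}+h_{1,-}}=(-1)^j/\kappa_j$ on the $j$th leg. We define $q_1$ and $q_2$ by

$$2h_1(z)=q_2z^2+q_1z+O(1),\qquad z\to\infty.$$

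With $h=Nh_0+sN^{1/5}\eta+h_1$, the ratio $e^h/(z^Nw^{1/2})$ then has a finite nonzero limit at infinity.

Let $\varrho(z)=z^{-1/4}\prod_{j=0}^4(z-\omega_j)^{(-1)^j/4}$, with cuts on the legs and $\varrho(\infty)=1$. Put

$$\mathcal M=\frac12\begin{pmatrix}\varrho+\varrho^{-1}&-i(\varrho-\varrho^{-1})\\ i(\varrho-\varrho^{-1})&\varrho+\varrho^{-1}\end{pmatrix},\qquad P^{(\infty)}=\mathcal Me^{h\sigma_3}.$$

On the $j$th leg, $\mathcal M$ has the jump $(-1)^j\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Hence $P^{(\infty)}$ has the first jump in (5.1) on the legs, and no other jumps.

### 5.4 The local parametrices

Near $0$, define $f$ and $k$ by

$$h_0=(-1)^j\tfrac45f^{5/2},\qquad \eta=(-1)^jkf^{1/2}\qquad\text{in }\mathcal S_j.$$

Both functions are holomorphic, with $f=z+O(z^6)$ and $k=1+O(z^5)$, and $f$ maps each leg into $\gamma_j$. Choose the lens boundaries so that $f$ maps them into the jump contour of $\Phi^\sharp$. In a small disk around $0$, set

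$$P=\mathcal E(z)N^{-\sigma_3/10}\,\Phi^\sharp\big(N^{2/5}f(z),\,sk(z)\big),\qquad \mathcal E=\mathcal Me^{h_1\sigma_3}V_j^{-1}f^{-\sigma_3/4}. \tag{5.3}$$

The matrix $\mathcal E$ is independent of $N$, has no jumps, and is $O(z^{-1/2})$. It is therefore holomorphic, with determinant one. By (5.2), $P(P^{(\infty)})^{-1}=I+O(N^{-1/5})$ on the boundary of the disk.

Near $\omega_j$, the jumps (5.1) are those of the Airy model, up to conjugation by $\kappa_j^{\sigma_3/2}$. We can write

$$Nh_0+sN^{1/5}\eta=c-\tfrac23Nf_j^{3/2}-sN^{1/5}k_jf_j^{1/2},$$

where $e^c=\pm1$, $f_j$ is conformal and positive on the tail, and $k_j$ is holomorphic. As in [9], we take for $P$ the Airy parametrix with the shifted argument $N^{2/3}f_j+sN^{-2/15}k_j$. Because

$$\tfrac23(\zeta+\epsilon)^{3/2}=\tfrac23\zeta^{3/2}+\epsilon\zeta^{1/2}+O(\epsilon^2\zeta^{-1/2}),$$

it matches $P^{(\infty)}$ with error $O(N^{-3/5})$.

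### 5.5 Final transformation and proof of the theorem

Outside the six disks let $P=P^{(\infty)}$. Put $R=C_NF^\sharp P^{-1}$, where the constant diagonal matrix $C_N$ makes $R(\infty)=I$.

The jumps of $R$ are $I+O(N^{-1/5})$ on the circles. On the remaining parts of the lens boundaries and tails they are exponentially close to $I$, by the sign of $\operatorname{Re}h_0$. So $R$ exists for large $N$, and $R=I+O(N^{-1/5})$. Reversing the transformations produces $Y$, and hence $D_N\ne0$.

The matrix $G=R\mathcal E$ is holomorphic near $0$, is bounded uniformly in $N$, and has determinant one. Thus

$$N^{\sigma_3/10}G(0)^{-1}G(z)N^{-\sigma_3/10}=I+O(N^{1/5}z).$$

By (5.3), for bounded $\lambda$ the matrix $F(N^{-2/5}\lambda)$ equals a constant matrix times $(I+O(N^{-1/5}))\Phi(\lambda,s)$. Consequently,

$$N^{-4/5}Q(N^{-2/5}\lambda)=4\lambda^3+2s\lambda+2H+O(N^{-1/5}). \tag{5.4}$$

Put $m_l=\mathcal L(z^l\mathcal K)$, so that $m_0=N$. The function $Q$ is a polynomial, and $\operatorname{tr}\mathcal B^2=O(z^{-2})$ at infinity. By (2.2), $Q$ is the polynomial part of

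$$\frac{w'}{w}\sum_{l\ge0}\frac{m_l}{z^{l+1}}+\Big(\frac{w'}{2w}\Big)^2,\qquad \frac{w'}w=4Nz^4+6sN^{1/5}z^2+2q_2z+q_1.$$

Its coefficient of $z^2$ is $4Nm_1+O(N^{1/5})$. By (5.4) this coefficient is $O(N^{7/5})$, so $m_1=O(N^{2/5})$. Comparing the constant terms gives

$$4Nm_3+6sN^{1/5}m_1+2q_2N+\tfrac14q_1^2=2N^{4/5}H+O(N^{3/5}).$$

Therefore

$$\frac d{ds}\log D_N=2N^{1/5}m_3=H-q_2N^{1/5}+O(N^{-1/5}).$$

The second formula in (1.11) follows from Cauchy's estimate and $H'=-u$. ∎

## References

1. A. Barhoumi and M. L. Yattselev, Asymptotics of polynomials orthogonal on a cross with a Jacobi-type weight, arXiv:1911.10533.
2. A. Barhoumi and M. L. Yattselev, Non-Hermitian orthogonal polynomials on a trefoil, arXiv:2303.17037.
3. M. Bertola, J. G. Elias Rebelo and T. Grava, Painlevé IV critical asymptotics for orthogonal polynomials in the complex plane, *SIGMA* 14 (2018), 091.
4. M. Bertola, B. Eynard and J. Harnad, Semiclassical orthogonal polynomials, matrix models and isomonodromic tau functions, *Comm. Math. Phys.* 263 (2006).
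5. M. Bertola and A. Tovbis, Asymptotics of orthogonal polynomials with complex varying quartic weight: global structure, critical point behaviour and the first Painlevé equation, arXiv:1108.0321.
6. P. Bleher and A. Deaño, Painlevé I double scaling limit in the cubic random matrix model, arXiv:1310.3768.
7. P. Bleher and A. Its, Double scaling limit in the random matrix model: the Riemann–Hilbert approach, *Comm. Pure Appl. Math.* 56 (2003).
8. T. Claeys, A. B. J. Kuijlaars and M. Vanlessen, Multi-critical unitary random matrix ensembles and the general Painlevé II equation, *Ann. of Math.* 168 (2008).
9. T. Claeys and M. Vanlessen, Universality of a double scaling limit near singular edge points in random matrix models, *Comm. Math. Phys.* 273 (2007).
10. D. Dai and A. B. J. Kuijlaars, Painlevé IV asymptotics for orthogonal polynomials with respect to a modified Laguerre weight, arXiv:0804.2564.
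11. P. Deift, *Orthogonal Polynomials and Random Matrices: A Riemann–Hilbert Approach*, Courant Lecture Notes 3, 1999.
12. M. Duits and A. B. J. Kuijlaars, Painlevé I asymptotics for orthogonal polynomials with respect to a varying quartic weight, *Nonlinearity* 19 (2006).
13. A. S. Fokas, A. R. Its and A. V. Kitaev, The isomonodromy approach to matrix models in 2D quantum gravity, *Comm. Math. Phys.* 147 (1992).
14. A. S. Fokas, A. R. Its, A. A. Kapaev and V. Yu. Novokshenov, *Painlevé Transcendents: The Riemann–Hilbert Approach*, Amer. Math. Soc., 2006.
15. A. Glutsyuk, Stokes operators via limit monodromy of generic perturbation, *J. Dynam. Control Systems* 5 (1999).
16. M. Jimbo, T. Miwa and K. Ueno (Part I), M. Jimbo and T. Miwa (Part II), Monodromy preserving deformation of linear ordinary differential equations with rational coefficients, *Physica D* 2 (1981).
17. A. P. Magnus, Painlevé-type differential equations for the recurrence coefficients of semi-classical orthogonal polynomials, *J. Comput. Appl. Math.* 57 (1995).
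18. M. Mariño, R. Schiappa and M. Schwick, New instantons for matrix models, arXiv:2210.13479.
19. D. Masoero, The direct monodromy problem of Painlevé-I, arXiv:1007.1554.
20. R. Nevanlinna, Über Riemannsche Flächen mit endlich vielen Windungspunkten, *Acta Math.* 58 (1932).
21. J.-P. Ramis, Confluence et résurgence, *J. Fac. Sci. Univ. Tokyo* 36 (1989).
22. M. van der Put and M.-H. Saito, Moduli spaces for linear differential equations and the Painlevé equations, *Ann. Inst. Fourier* 59 (2009).
23. W. Wasow, *Asymptotic Expansions for Ordinary Differential Equations*, Interscience, 1965.
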